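\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\T}{{\mathcal T}}

\begin{document}

\title[Lifshits tails for twisted waveguides: a short proof]{A short proof of Lifshits tails for randomly twisted waveguides of any thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirsch, Krej\v{c}i\v{r}\'ik and Raikov determined the Lifshits exponent for the Dirichlet Laplacian on a thin 3D waveguide with Anderson-type twisting. We give a short, self-contained proof of their theorem. It rests on one inequality, which bounds the energy from below by that of a particle on the line with point barriers at the integers. The same argument covers compactly supported and power-like single-site twistings, and the waveguide need not be thin.
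\end{abstract}

\maketitle

{\bf AMS 2020 Mathematics Subject Classification:} 82B44, 35R60, 47B80, 81Q10\\

{\bf Keywords:} twisted waveguide, random twisting, integrated density of states, Lifshits exponent, point barriers

\section{Introduction}
\label{s1}

Twisting a tube of non-circular cross-section has a repulsive effect on a quantum particle confined to it (see \cite{ekk} and the survey \cite{krej}). If the twisting is random, low energies should therefore occur only along long, almost untwisted pieces of the tube. Such pieces are rare, and one expects the integrated density of states (IDS) to be exponentially small near the bottom of the spectrum, i.e. to have a {\em Lifshits tail}. For waveguides with other kinds of disorder, results of this type can be found in \cite{klst, acnt}.

Here is the model, introduced by Kirsch, Krej\v{c}i\v{r}\'ik and Raikov in \cite{kkr}. Take the cylinder $M := m \times \R$ over a bounded domain $m \subset \R^2$, and rotate its section at height $s$ about the $x_3$-axis through an angle $\theta(s)$. The twisting $\gamma := \dot\theta$ is given by
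\begin{equation} \label{gamma}
\gamma(s) = \sum_{k \in \Z} \lambda_k\, w(s-k), \quad s \in \R,
\end{equation}
where the $\lambda_k$ are bounded, non-degenerate i.i.d. random variables, and the {\em single-site twisting} $w \not\equiv 0$ is continuous and $O(|s|^{-\alpha})$ at infinity, with $\alpha > 1$. Let $N_\gamma$ be the IDS of the Dirichlet Laplacian on the resulting tube, and $\mu_1$ the lowest Dirichlet eigenvalue of $m$. The {\em Lifshits exponent} $\varkappa$ is defined by
\begin{equation} \label{lif}
\lim_{E \downarrow 0} \frac{\ln |\ln N_\gamma(\mu_1 + E)|}{\ln E} = -\varkappa .
\end{equation}
Leaving the exact hypotheses to Theorem \ref{t41}, we can state the result as follows.

\begin{theorem} \label{main}
Let $m$ be not rotationally symmetric, and let the law of $\lambda_0$ give at least polynomially small mass to small neighborhoods of zero. Then the spectrum almost surely starts at $\mu_1$, and \eqref{lif} holds\\
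{\rm (i)} with $\varkappa = \frac12$, if $\alpha \geq 2$;\\
{\rm (ii)} with $\varkappa = \frac{1}{2(\alpha-1)}$, if $1 < \alpha < 2$, $w(s) \asymp (1+|s|)^{-\alpha}$, and $\lambda_0 \geq 0$.
\end{theorem}

For thin waveguides this is the main theorem of \cite{kkr}, whose precise forms are Theorems 4.2, 4.4 and 4.5 there. The proof in \cite{kkr}, the only one we are aware of, compares $N_\gamma$ with the IDS of 1D Schr\"odinger operators with potentials of the form $c_1\gamma^2 - c_2\dot\gamma^2$. The comparison requires a thin waveguide, and the term containing $\dot\gamma$ leads to three separate cases: $\dot\gamma/\gamma$ is bounded; $w$ is supported in one cell; $w$ has compact support and $w, \lambda_0 \geq 0$. The asymptotics are then imported from two other articles. One is \cite{kr}, which treats squared potentials by analytic perturbation theory and McDiarmid's inequality. The other is \cite{kn1}, on sign-indefinite alloy-type potentials.

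We use none of these results. Instead of differentiating $\gamma$, we integrate it against a fixed bump function in each cell $(k,k+1)$, obtaining numbers $\xi_k$. We show that the energy above $\mu_1$ controls
$$
\int_\R |\dot f|^2\,ds + \sum_{k \in \Z} \xi_k^2\, |f(k)|^2,
$$
where $f$ is the amplitude of the lowest transversal mode. A single barrier of fixed size in an interval of length $L$ already costs an energy of order $L^{-2}$. So it only remains to bound the probability that $L$ consecutive $\xi_k$ are all small, which is elementary. The three cases merge into one, and the thinness, the differentiability of $w$ and the condition on $\dot\gamma/\gamma$ are no longer needed.

Several ingredients come from earlier work. Splitting off the lowest mode is standard. It is used in \cite{kkr}, and in \cite[Lemma 6.1]{krej} to show that twisting raises the ground state energy of a bounded piece of the tube. Our Proposition \ref{p31} is a quantitative relative of that lemma and of the Hardy inequalities of \cite{ekk}. Local averages replace derivatives of the geometric data also in the thin-tube analysis of \cite{ks}. The principle that one favorable cell per interval suffices was used for Schr\"odinger operators by Klopp and Nakamura \cite[Sections 2--3]{kn2}. Conditioning on the variables outside a sparse sublattice is a familiar device for alloy-type models. The lower bound on $N_\gamma$ and the treatment of a slowly decaying positive $w$ follow the classical scheme of \cite{ksim}, as adapted in \cite{kr, kkr}. What we add is Proposition \ref{p31} and the resulting direct proof of the upper bounds.

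The article is organized as follows. Section \ref{s2} fixes the notation and the standing assumptions. In Section \ref{s3} we bound $N_\gamma$ from both sides by probabilities that the twisting is small on an interval. In Section \ref{s4} we state the precise form of Theorem \ref{main} and prove it by estimating these probabilities.

\section{Definitions and preliminary facts}
\label{s2}

Throughout, $C$ and $c$ denote positive non-random constants which depend only on $m$, $w$ and the law of $\lambda_0$, and may change from line to line.

Let $\lambda_k$, $k \in \Z$, be i.i.d. real random variables whose essential infimum $\lambda^-$ and essential supremum $\lambda^+$ satisfy
\begin{equation} \label{hl}
-\infty < \lambda^- < \lambda^+ < \infty .
\end{equation}
Discarding a null set, we have $\lambda_k \in [\lambda^-, \lambda^+]$ for all $k$. Put $\Lambda := \max |\lambda^\pm|$. Let $w \in C(\R;\R)$ satisfy, for some $\alpha > 1$,
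\begin{equation} \label{hw}
w \not\equiv 0, \qquad |w(s)| \leq C(1+|s|)^{-\alpha}, \quad s \in \R .
\end{equation}
Conditions \eqref{hl} and \eqref{hw} are assumed from now on. They imply that the function \eqref{gamma} is continuous and that $|\gamma| \leq C$.

Write $x = (x_t, s) \in M$ with $x_t = (x_1,x_2)$, and set $\nabla_t := (\partial_1,\partial_2)$, $\partial_\tau := x_1\partial_2 - x_2\partial_1$. Undoing the rotations turns the Dirichlet Laplacian on the twisted tube into the operator $H_\gamma$ in ${\rm L}^2(M)$ with quadratic form
$$
Q_\gamma[u] := \int_M \left( |\nabla_t u|^2 + |\partial_s u + \gamma\, \partial_\tau u|^2 \right) dx, \quad u \in {\rm H}^1_0(M).
$$
For $\ell > 0$ let $M_\ell := m \times (-\ell/2,\ell/2)$. We regard ${\rm H}^1_0(M_\ell)$ as a subspace of ${\rm H}^1_0(M)$. The restriction of $Q_\gamma$ to this subspace defines an operator $H_{\gamma,\ell}$ in ${\rm L}^2(M_\ell)$ with discrete spectrum. Let $n_\ell(E)$ be the number of its eigenvalues below $E$, counted with multiplicity. The IDS is the non-random, non-decreasing, left-continuous function $N_\gamma$ such that, at each of its continuity points,
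\begin{equation} \label{ids}
N_\gamma(E) = \lim_{\ell \to \infty} \ell^{-1} n_\ell(E) \quad \mbox{almost surely}.
\end{equation}
As usual, it exists by Dirichlet bracketing and the superadditive ergodic theorem (cf. \cite{km}). We need nothing about $N_\gamma$ beyond this definition.

Let $\mu_1 < \mu_2$ be the two lowest eigenvalues of the Dirichlet Laplacian on $m$, and $\varphi_1 > 0$ its normalized ground state. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ without subscript refer to ${\rm L}^2(m)$. Set
$$
\psi := \partial_\tau \varphi_1, \qquad \T := \|\psi\| .
$$
For real $\phi \in C_0^\infty(m)$ we have $(\partial_\tau\phi,\phi) = \frac12\int_m \partial_\tau(\phi^2)\,dx_t = 0$. Hence, by density,
\begin{equation} \label{orth}
(\psi,\varphi_1) = 0 .
\end{equation}
As in \cite{kkr}, the lack of rotational symmetry is expressed by the condition $\T \neq 0$.\\

{\em Remark}: This condition holds whenever $m$ is not rotationally symmetric about the origin and is the interior of its closure (cf. \cite[Proposition 2.2]{bkrs} for $C^2$ domains). Indeed, if $\T = 0$, then the extension of $\varphi_1$ by zero is a radial element of ${\rm H}^1(\R^2)$. The open set $m$ then differs from each of its rotations by a null set, so they have the same closure and therefore coincide.\\

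Finally, we define the local averages of the twisting. Translating $w$ by an integer and relabeling the $\lambda_k$, we may assume that $w \not\equiv 0$ on $(0,1)$. Fix a real function $\chi \in C_0^\infty(0,1)$ which does not change sign and satisfies $\int \chi w\,ds = 1$. Put $\chi_k := \chi(\cdot - k)$ and
\begin{equation} \label{xi}
\xi_k := \int_\R \chi_k \gamma\,ds = \sum_{j \in \Z} a_{k-j}\lambda_j, \qquad a_k := \int_\R \chi_k w\,ds, \qquad k \in \Z .
\end{equation}
Then $a_0 = 1$ and $\sum_k |a_k| < \infty$.

\section{Estimates of $N_\gamma$ in terms of local averages of the twisting}
\label{s3}

We start with the deterministic inequality on which the upper bounds rest. For $u \in {\rm H}^1_0(M)$ define
\begin{equation} \label{dec}
f(s) := (u(\cdot,s),\varphi_1), \qquad v := u - \varphi_1 \otimes f .
\end{equation}
The map $u \mapsto f$ is bounded from ${\rm H}^1_0(M)$ to ${\rm H}^1(\R)$, and
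\begin{equation} \label{pyth}
\|u\|^2_{{\rm L}^2(M)} = \|v\|^2_{{\rm L}^2(M)} + \|f\|^2_{{\rm L}^2(\R)} .
\end{equation}

\begin{pr} \label{p31}
Assume $\T \neq 0$. There is a non-random $K > 0$ such that, for all $u \in {\rm H}^1_0(M)$,
\begin{equation} \label{key}
\|v\|^2_{{\rm L}^2(M)} + \int_\R |\dot f|^2 ds + \sum_{k \in \Z} \xi_k^2 |f(k)|^2
\leq K \left( Q_\gamma[u] - \mu_1 \|u\|^2_{{\rm L}^2(M)} \right).
\end{equation}
\end{pr}

\begin{proof}
By density and Fatou's lemma, we may take $u \in C_0^\infty(M)$. The bracket on the right of \eqref{key} is the integral over $s \in \R$ of
$$
e(s) := \|\nabla_t u\|^2 - \mu_1\|u\|^2 + \|\partial_s u + \gamma\,\partial_\tau u\|^2 ,
$$
where all functions are evaluated at height $s$. Since $v(\cdot,s) \in {\rm H}^1_0(m)$ is orthogonal to $\varphi_1$,
$$
\|\nabla_t u\|^2 - \mu_1\|u\|^2 = \|\nabla_t v\|^2 - \mu_1\|v\|^2 \geq \left(1 - \frac{\mu_1}{\mu_2}\right)\|\nabla_t v\|^2 .
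$$
Moreover, $\|v\| + \|\partial_\tau v\| \leq C\|\nabla_t v\|$ because $m$ is bounded. As $|\gamma| \leq C$, it follows that $v$ and
$$
r := \partial_s u + \gamma f \psi = (\partial_s u + \gamma\,\partial_\tau u) - \gamma\,\partial_\tau v
$$
satisfy $\|v\|^2 + \|r\|^2 \leq Ce(s)$. Put $g(s) := (u(\cdot,s),\psi)$. By \eqref{orth},
$$
g = (v,\psi), \qquad \dot f = (r,\varphi_1), \qquad \dot g + \T^2\gamma f = (r,\psi).
$$
Consequently, at every $s \in \R$,
\begin{equation} \label{point}
\|v\|^2 + |\dot f|^2 + |g|^2 + |\dot g + \T^2\gamma f|^2 \leq Ce(s).
\end{equation}
Integration in $s$ bounds the first two terms of \eqref{key}. For the third, we use $\int (\chi_k \dot g + \dot\chi_k g)\,ds = 0$ to write
$$
\T^2 \xi_k f(k) = \int_k^{k+1} \Big( \chi_k\,(\dot g + \T^2\gamma f) + \dot\chi_k\, g + \T^2 \chi_k \gamma\,\big(f(k) - f\big) \Big)\,ds .
$$
On $[k,k+1]$ we have $|f(k) - f| \leq \int_k^{k+1}|\dot f|\,ds$. Thus \eqref{point} and the Cauchy--Schwarz inequality give
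$$
\T^4\,\xi_k^2\,|f(k)|^2 \leq C\int_k^{k+1} e(s)\,ds .
$$
Dividing by $\T^4$ and summing over $k$ completes the proof.
\end{proof}

\begin{theorem} \label{t32}
Assume $\T \neq 0$, and let $L \in \N$.\\
{\rm (i)} If $E > (\pi^2 + 2\T^2)L^{-2}$, then
\begin{equation} \label{low}
N_\gamma(\mu_1+E) \geq \frac1L\; \PP\left( \int_0^L \gamma^2\,ds \leq \frac1L \right).
\end{equation}
{\rm (ii)} If $\delta \in (0,1]$ and $E < \delta^2/(2KL^2)$, then
\begin{equation} \label{up}
N_\gamma(\mu_1+E) \leq \frac1L\; \PP\left( \max_{0 \leq k < L} |\xi_k| < \delta \right).
\end{equation}
\end{theorem}

\begin{proof}
Both conditions on $E$ are open and $N_\gamma$ is monotone, so we may assume that $\mu_1+E$ is a continuity point. Take $\ell = 2nL$ with $n \in \N$, and divide $[-\ell/2,\ell/2)$ into the blocks $I_j := [jL,(j+1)L)$, $-n \leq j < n$. Let $A_n$ be the number of blocks with $\int_{I_j}\gamma^2 ds \leq 1/L$. Call a block {\em free} if $|\xi_k| < \delta$ for all integers $k$ in it, and let $B_n$ be the number of free blocks.

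The shift of an i.i.d. sequence by $L$ is ergodic. By Birkhoff's theorem, $A_n/(2n)$ and $B_n/(2n)$ therefore converge almost surely to the probabilities in \eqref{low} and \eqref{up}. In view of \eqref{ids}, it suffices to show that $n_\ell(\mu_1+E) \geq A_n$ in case (i), and $n_\ell(\mu_1+E) \leq B_n$ in case (ii).

(i) For each block counted by $A_n$, let $f_j(s) := (2/L)^{1/2}\sin(\pi s/L)$ on $I_j$, and $f_j := 0$ elsewhere. The functions $\varphi_1 \otimes f_j \in {\rm H}^1_0(M_\ell)$ are normalized and live on disjoint blocks. By \eqref{orth},
$$
Q_\gamma[\varphi_1 \otimes f_j] - \mu_1 = \int_{I_j} \left( \dot f_j^2 + \T^2\gamma^2 f_j^2 \right) ds \leq \frac{\pi^2 + 2\T^2}{L^2} < E .
$$
The mini-max principle yields $n_\ell(\mu_1+E) \geq A_n$.

(ii) Consider those $u \in {\rm H}^1_0(M_\ell)$ for which the function $f$ in \eqref{dec} vanishes at the left endpoint of every free block. They form a subspace of codimension at most $B_n$. For such $u$, each block $I_j$ contains an integer $k$ with $|f(k)| \leq \delta^{-1}|\xi_k f(k)|$: take the left endpoint if the block is free, and a point with $|\xi_k| \geq \delta$ otherwise. For $s \in I_j$ we have $|f(s)|^2 \leq 2|f(k)|^2 + 2L\int_{I_j}|\dot f|^2$, whence
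$$
\int_{I_j} |f|^2 ds \leq \frac{2L^2}{\delta^2} \left( \xi_k^2|f(k)|^2 + \int_{I_j}|\dot f|^2 ds \right).
$$
Summing over $j$ and using \eqref{pyth} and \eqref{key}, we obtain
$$
\|u\|^2_{{\rm L}^2(M)} \leq \frac{2KL^2}{\delta^2}\left( Q_\gamma[u] - \mu_1\|u\|^2_{{\rm L}^2(M)} \right).
$$
Thus $Q_\gamma[u] \geq (\mu_1+E)\|u\|^2_{{\rm L}^2(M)}$ on our subspace, and the mini-max principle yields $n_\ell(\mu_1+E) \leq B_n$.
\end{proof}

\section{Lifshits tails for the IDS $N_\gamma$}
\label{s4}

We can now give the precise form of Theorem \ref{main}. A compactly supported $w$ satisfies the bound in \eqref{hw} with $\alpha = 2$, so the statement contains Theorems 4.2, 4.4 and 4.5 of \cite{kkr}.

\begin{theorem} \label{t41}
Suppose that:
\begin{itemize}
\item the cross-section $m \subset \R^2$ is a bounded domain with $\T \neq 0$;
\item $w \in C(\R;\R)$ satisfies \eqref{hw};
\item $\lambda_0$ satisfies \eqref{hl} and, for some $\beta > 0$ and all small $\varepsilon > 0$,
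\begin{equation} \label{mass}
\PP(|\lambda_0| < \varepsilon) \geq c\,\varepsilon^\beta .
\end{equation}
\end{itemize}
Consider the following two cases:\\
{\rm (i)} $\alpha \geq 2$ and $\varkappa := \frac12$;\\
{\rm (ii)} $1 < \alpha < 2$, $\varkappa := \frac{1}{2(\alpha-1)}$, and
\begin{equation} \label{sign}
\lambda^- = 0, \qquad w(s) \geq c(1+|s|)^{-\alpha}, \quad s \in \R .
\end{equation}
In both cases we have, for all sufficiently small $E > 0$,
\begin{equation} \label{two}
\exp\left(-CE^{-\varkappa}|\ln E|\right) \leq N_\gamma(\mu_1+E) \leq \exp\left(-cE^{-\varkappa}\right).
\end{equation}
In particular, \eqref{lif} holds, and $\inf\sigma(H_\gamma) = \mu_1$ almost surely.
\end{theorem}

Only \eqref{two} needs a proof. Indeed, \eqref{lif} follows from it by taking logarithms twice. Further, $H_\gamma \geq \mu_1$ by the definition of $Q_\gamma$. On the other hand, \eqref{two} and \eqref{ids} show that for each $E>0$, almost surely, $\inf\sigma(H_\gamma) \leq \inf\sigma(H_{\gamma,\ell}) < \mu_1+E$ for large $\ell$.

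\subsection{The lower bound}
\label{ss41}

In both cases $\varkappa = \max\{\frac12,\frac{1}{2(\alpha-1)}\}$. Let $L$ be the smallest positive integer with $E > (\pi^2+2\T^2)L^{-2}$, so that $L \asymp E^{-1/2}$. For $R \in \N$, write $\gamma = \gamma_{\rm near} + \gamma_{\rm far}$, where $\gamma_{\rm near}$ consists of the terms of \eqref{gamma} with $-R \leq k \leq L+R$. If $|\lambda_k| < \varepsilon$ for all these $k$, then \eqref{hw} gives
$$
|\gamma_{\rm near}| \leq C_0\,\varepsilon, \qquad |\gamma_{\rm far}| \leq C_0 R^{1-\alpha} \qquad \mbox{on } [0,L],
$$
with $C_0$ independent of $L$, $R$ and $\varepsilon$. Choose $\varepsilon := (2C_0L)^{-1}$ and $R := \lceil (2C_0L)^{1/(\alpha-1)} \rceil$. Then $|\gamma| \leq 1/L$ on $[0,L]$, so the event in \eqref{low} occurs. Since $L+2R+1 \leq CE^{-\varkappa}$, independence and \eqref{mass} imply
$$
N_\gamma(\mu_1+E) \geq L^{-1}\left(c\,\varepsilon^\beta\right)^{L+2R+1} \geq \exp\left(-CE^{-\varkappa}|\ln E|\right)
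$$
for small $E$. This is the lower bound in \eqref{two}.

\subsection{The upper bound for single-site twisting of rapid decay}
\label{ss42}

The next lemma requires no condition on the signs of $w$ and $\lambda_0$.

\begin{lemma} \label{l42}
There exists $\delta \in (0,1]$ such that
$$
\PP\left(\max_{0 \leq k < L}|\xi_k| < \delta\right) \leq e^{-cL}, \quad L \in \N .
$$
\end{lemma}

\begin{proof}
Put $d := \lambda^+ - \lambda^-$. The sets $[\lambda^-,\lambda^- + d/4)$ and $(\lambda^+ - d/4,\lambda^+]$ both have positive mass under the law of $\lambda_0$, and no interval of length $d/2$ meets both. Hence
$$
q := \sup_{y \in \R}\,\PP\left(|\lambda_0 + y| \leq d/4\right) < 1 .
$$
Set $\delta := \min\{1,d/8\}$, and choose $p \in \N$ with $\Lambda\sum_{|j| \geq p}|a_j| \leq d/8$. For $k \in p\Z$ let $Y_k := \sum_{j \notin p\Z} a_{k-j}\lambda_j$. By \eqref{xi} and $a_0 = 1$,
$$
|\xi_k - \lambda_k - Y_k| = \Big| \sum_{j \in p\Z,\; j \neq k} a_{k-j}\lambda_j \Big| \leq d/8 .
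$$
So $|\xi_k| < \delta$ implies $|\lambda_k + Y_k| \leq d/4$. Now condition on $\{\lambda_j\}_{j \notin p\Z}$. The $Y_k$ become constants, and the events $\{|\lambda_k + Y_k| \leq d/4\}$, $k \in p\Z$, become independent, each of probability at most $q$. Since $[0,L)$ contains at least $L/p$ multiples of $p$, the probability in the lemma is at most $q^{L/p}$.
\end{proof}

With this $\delta$, let $L$ be the largest integer such that $E < \delta^2/(2KL^2)$. For small $E$ we have $L \geq cE^{-1/2}$, so \eqref{up} and Lemma \ref{l42} give $N_\gamma(\mu_1+E) \leq \exp(-cE^{-1/2})$. This proves \eqref{two} in case (i).

\subsection{The upper bound for single-site twisting of slow decay}
\label{ss43}

Assume \eqref{sign}. This time we apply \eqref{up} with $L = 1$ and a small $\delta$. Since $w > 0$, we have $\chi \geq 0$, and thus $a_k \geq c(1+|k|)^{-\alpha}$ for all $k$. All $\lambda_j$ are non-negative, so there is a constant $c_0 > 0$ such that
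$$
\xi_0 \geq c_0 R^{-\alpha} S_R, \qquad S_R := \lambda_1 + \dots + \lambda_R, \qquad R \in \N .
$$
Define $\eta$ by $\EE\,e^{-\lambda_0} = e^{-2\eta}$. Then $\eta > 0$, because $0 = \lambda^- < \lambda^+$. Put $\delta_R := c_0\eta R^{1-\alpha}$. By Markov's inequality,
$$
\PP(|\xi_0| < \delta_R) \leq \PP(S_R < \eta R) \leq e^{\eta R}\,\EE\,e^{-S_R} = e^{-\eta R}.
$$
Let $R$ be the largest integer such that $E < \delta_R^2/(2K)$. For small $E$ we have $\delta_R \leq 1$ and $R \geq cE^{-1/(2(\alpha-1))}$. Hence \eqref{up} gives
$$
N_\gamma(\mu_1+E) \leq e^{-\eta R} \leq \exp\left(-cE^{-1/(2(\alpha-1))}\right).
$$
This proves \eqref{two} in case (ii), and completes the proof of Theorem \ref{t41}. \qed\\

{\em Remark}: The conditions \eqref{sign} are those of \cite[Theorem 4.2 (ii)]{kkr}. The informal summary \cite[Theorem 1.1 (ii)]{kkr} mentions only the behavior of $w$ at infinity, but that alone does not determine $\varkappa$. To see this, let $1 < \alpha < 2$, and let $\lambda_0$ be uniformly distributed on $[-1,1]$. In Subsection \ref{ss41} we then have $\EE\,\gamma_{\rm far}(s)^2 \leq CR^{1-2\alpha}$ for $s \in [0,L]$. For a suitable $R \asymp L^{2/(2\alpha-1)}$, Markov's inequality shows that $\int_0^L \gamma_{\rm far}^2\,ds \leq (4L)^{-1}$ with probability at least $1/2$. This event is independent of the variables in $\gamma_{\rm near}$. Hence the lower bound in \eqref{two} holds with the exponent $\max\{\frac12,\frac{1}{2\alpha-1}\}$, which is strictly smaller than $\frac{1}{2(\alpha-1)}$.

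\end{document}
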